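\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\FF{\mathbb{F}}

\title{Berge-hypergraphs with hyperedges of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gerbner and Palmer bounded the size of a hypergraph with no Berge-$F$ under the assumption that every hyperedge has at least $|V(F)|$ vertices. We study simple hypergraphs without this assumption. For an arbitrary graph $F$ we show that the exponent of the maximum size is governed by the degeneracy $d$ of $F$. It always lies between $d/4$ and $O(d^2)$, and it has order $d$ when $F$ is regular or has bounded chromatic number. We also prove a K\H ov\'ari-S\'os-Tur\'an theorem in every uniformity. If $F$ is bipartite with treedepth at most $s+1$, then an $r$-uniform hypergraph with no Berge-$F$ has $O(n^{r-\binom{r}{2}/s})$ hyperedges for $r\le s$ and $O(n^{(s+1)/2})$ hyperedges for $r\ge s$. For every $r$ and $s$ this order of magnitude is attained by some such $F$.
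\end{abstract}

\section{Introduction}

Let $F$ be a graph. A hypergraph is a \emph{Berge}-$F$ if its hyperedges can be matched with the edges of a copy of $F$ so that each edge lies inside its partner. A hypergraph is $F$-\emph{free} if none of its subhypergraphs is a Berge-$F$. All hypergraphs in this paper are \emph{simple}, that is, no hyperedge is repeated.

We write $\ex_r(n,F)$ for the largest number of hyperedges in an $r$-uniform $F$-free hypergraph on $n$ vertices. We write $\sigma(n,F)$ for the largest \emph{size} $\sum_{h\in\mathcal{H}}|h|$ of an $F$-free hypergraph $\mathcal{H}$ on $n$ vertices, uniform or not. Finally, $\ex(n,K_r,F)$ is the largest number of copies of $K_r$ in an $F$-free graph on $n$ vertices. Implied constants may depend on everything except the number of vertices of the host graph or hypergraph.

Gerbner and Palmer introduced Berge copies of general graphs and proved the following bounds for hypergraphs with large hyperedges.

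\begin{theorem}[Gerbner, Palmer \cite{GP}]\label{large}
Let $\mathcal{H}$ be an $F$-free hypergraph on $n$ vertices in which each hyperedge has at least $|V(F)|$ vertices. Then $\mathcal{H}$ has size $O(n^2)$. If $F=K_{s,t}$ with $s\le t$, then $\mathcal{H}$ has size $O(n^{2-1/s})$.
\end{theorem}

They pointed out that these bounds can fail once smaller hyperedges are allowed, and they left the case of arbitrary simple hypergraphs open. Later they tied it to the problem of counting cliques.

\begin{theorem}[Gerbner, Palmer \cite{GP2}]\label{sandwich}
For every graph $F$ and every $r\ge 2$,
$$\ex(n,K_r,F)\le \ex_r(n,F)\le \ex(n,K_r,F)+\ex(n,K_2,F).$$
\end{theorem}

These two theorems give $\sigma(n,F)=O(n^{|V(F)|-1}+n^2)$. Our first result shows that the number of vertices of $F$ is not the relevant parameter. Recall that the \emph{degeneracy} of $F$ is the largest minimum degree of a subgraph of $F$.

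\begin{theorem}\label{general}
Let $F$ be a graph with $f$ vertices, degeneracy $d\ge 1$, maximum degree $\Delta$ and chromatic number $\chi$. Then
$$\sigma(n,F)=O(n^{\beta}),\qquad\text{where}\quad \beta=\min\{2\Delta,\ 16\chi d,\ 9d\log_2 f\}.$$
Furthermore,
$$\sigma(n,F)=\Omega(n^{(d+2)/4}).$$
\end{theorem}

The same bounds hold for the maximum total number of cliques in an $F$-free graph. As $\chi\le d+1$, one exponent works for all graphs in a class if and only if the class has bounded degeneracy. The exponent is determined up to a constant factor for all regular graphs and for all graphs of bounded chromatic number, and up to a factor $O(\log f)$ for every graph. The term $2\Delta$ cannot be lowered below $\Delta$, because the complete $\Delta$-partite $\Delta$-uniform hypergraph is $K_{\Delta+1}$-free.

The closest earlier work is in Ramsey theory. Dragani\'c and Sudakov \cite{DrSu} showed that a graph with many copies of $K_{4\Delta}$ contains the graphs of maximum degree $\Delta$, and our Lemma~\ref{layers} is a counting result in the same spirit. Chen and Lin \cite{ChLi}, improving a theorem of Lee \cite{Lee}, embedded degenerate graphs into sets defined by the blocks of a single clique. We use their construction in Lemma~\ref{blocks}. Lemma~\ref{local} is what takes us from cliques of one size to cliques of all sizes.

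For complete bipartite graphs the exact exponent is known in small uniformities. For $s\ge 1$ put
$$\alpha(r,s)=\sum_{i=0}^{r-1}\max\Big\{1-\frac{i}{s},\,0\Big\}=
\begin{cases} r-\binom{r}{2}/s & \text{if } r\le s+1,\\ (s+1)/2 & \text{if } r\ge s.\end{cases}$$

\begin{theorem}[Alon, Shikhelman \cite{AlSh}; Ma, Yuan, Zhang \cite{MYZ}]\label{known}
If $2\le r\le s+1$ and $t$ is sufficiently large, then $\ex(n,K_r,K_{s,t})=\Theta(n^{\alpha(r,s)})$.
\end{theorem}

See Palmer, Tait, Timmons and Wagner \cite{PTTW} for related results on Berge-$K_{s,t}$. The lower bound in Theorem~\ref{known} comes from graphs with as many cliques as a random graph of density $n^{-1/s}$. That count falls below $n^{\alpha(r,s)}$ once $r\ge s+2$, and it gives nothing for $r\ge 2s+1$.

Our second result is sharp in every uniformity. The \emph{treedepth} of $F$ is the least $k$ for which there is a rooted forest on $V(F)$, with at most $k$ vertices on each path from a root to a leaf, such that every edge of $F$ joins a vertex to one of its ancestors. For example, $K_{s,t}$ with $s\le t$ has treedepth $s+1$.

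The extremal example is the following graph $F_{s,t}$. Its vertices are the words of length $1,\dots,s+1$ over an alphabet of $t$ letters, and each word of length $s+1$ is joined to its $s$ shorter prefixes. Thus $F_{s,t}$ is a union of $t^s$ copies of $K_{s,t}$. It is bipartite and has treedepth at most $s+1$.

\begin{theorem}\label{bipartite}
Let $r\ge 2$ and $s\ge 1$. If $F$ is a bipartite graph of treedepth at most $s+1$, then
$$\ex_r(n,F)=O(n^{\alpha(r,s)}).$$
Furthermore, there is a constant $c=c(s)$ such that for all $t>cr$,
$$\ex_r(n,F_{s,t})=\Theta(n^{\alpha(r,s)}).$$
Both statements also hold for the number of copies of $K_r$ in a graph.
\end{theorem}

So the exponent grows with $r$ until it reaches $(s+1)/2$ and then stays there. The extremal example has to depend on $r$, since $\ex_r(n,F)\le\ex(n,K_2,F)$ whenever $r\ge|V(F)|$ \cite{GP}.

The construction is an orthogonality graph on a subspace evasive set. It is a symplectic version of the point-hyperplane incidence graphs used by Janzer, Longbrake and Yepremyan \cite{JLY} and by Pohoata, Tidor and Yu \cite{PTY} to count complete bipartite subgraphs of $K_{s,t}$-free graphs. Their results are for $s\le 3$, and it is explained in \cite{PTY} that linear dependencies prevent such graphs from being $K_{s,t}$-free when $s\ge4$. The same obstacle appears here, and we do not determine the exponent of $K_{s,t}$ itself for $r\ge s+2$. We do show that it tends to infinity with $s$, uniformly in $r$.

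\begin{theorem}\label{complete}
If $r\ge s\ge 2$ and $t$ is sufficiently large in terms of $r$, then
$$\ex_r(n,K_{s,t})=\Omega(n^{(\sqrt{s}-1)/2}).$$
\end{theorem}

Throughout, $N(S)$ denotes the set of common neighbors of a set $S$ of vertices, and $N(\emptyset)$ is the whole vertex set. An \emph{ordered $r$-clique} is a sequence of $r$ pairwise adjacent vertices.

\section{$F$-free hypergraphs}

In this section $F$ is a graph with $f$ vertices and at least one edge. We bound the number of cliques in an $F$-free graph as follows. Each clique guides an attempt to embed $F$. The attempt must fail, and the way in which it fails gives a short description of the clique.

\begin{lemma}\label{layers}
Suppose $V(F)$ is partitioned into non-empty sets $V_1,\dots,V_L$ so that, for each $i$, every vertex of $V_i$ has at most $D$ neighbors in $V_1\cup\dots\cup V_i$. Then an $F$-free graph $G$ on $n$ vertices has $O(n^{(2D+1)L-1})$ cliques.
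\end{lemma}

\begin{proof}
A clique of $G$ has fewer than $f$ vertices, so it is enough to count ordered $r$-cliques for a fixed $r<f$. Given such a clique $(x_1,\dots,x_r)$, we build a partial embedding of $F$ in steps $j=r,r-1,\dots,1$.

At the start of step $j$, call $V_i$ \emph{active} if it is the first part that is not completely embedded. There is such a part because $G$ is $F$-free. For each vertex $v$ of the active part that is not yet embedded, let $Q_j(v)$ be the set of images of its embedded neighbors and put
$$C_j(v)=N\big(Q_j(v)\cup\{x_1,\dots,x_{j-1}\}\big).$$
Call $v$ \emph{ready} if $|C_j(v)|\ge f$. Take a maximal independent set of ready vertices and embed its members one at a time, each $v$ into an unused vertex of $C_j(v)$. This completes step $j$.

Every image chosen before step $j$ is adjacent to $x_j$. Therefore
\begin{equation}\label{witness}
x_j\in C_j(v)\quad\text{whenever $C_j(v)$ is defined.}
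\end{equation}

For each part $V_i$ that is active at some step, choose a vertex $v_i\in V_i$ that is not yet embedded at the start of the last such step. If $V_L$ is ever active, we may and do choose $v_L$ to be a vertex that is never embedded. For each chosen $v_i$ we record
\begin{itemize}
\item the images of those neighbors of $v_i$ in $V_1\cup\dots\cup V_i$ that get embedded, and
\item the vertex $x_j$ for each step $j$ at which $V_i$ is active and $v_i$ is ready.
\end{itemize}
The first item has at most $D$ vertices. At each step counted by the second item, maximality implies that $v_i$ or one of its neighbors in $V_i$ gets embedded. So the second item has at most $D+1$ vertices, and at most $D$ if $i=L$. In total we record at most $(2D+1)L-1$ vertices.

Given the record, there are only $O(1)$ possibilities for the clique. Indeed, suppose $x_1,\dots,x_{j-1}$ are known and $x_j$ was not recorded. If $V_i$ is active at step $j$, then $v_i$ is not ready at that step and $Q_j(v_i)$ is a subset of the record. There are $O(1)$ choices for this subset. It determines $C_j(v_i)$, which has fewer than $f$ elements and contains $x_j$ by \eqref{witness}.
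\end{proof}

The next lemma reduces the counting of all cliques to a weak bound for cliques of a single size.

\begin{lemma}\label{local}
Let $m\ge1$ and $n_0\ge 2$. Suppose that in a graph $G$ on $n$ vertices every set $U$ with $|U|\ge n_0$ contains fewer than $|U|^{3m/4}$ ordered $m$-cliques. Then $G$ has at most $2^{n_0}n^{4m}$ cliques.
\end{lemma}

\begin{proof}
We show by induction on $u\ge 1$ that a set $U$ of $u$ vertices contains at most $2^{n_0}u^{4m}$ cliques, the empty one included. This is clear for $u<n_0$, so let $u\ge n_0$.

For an ordered clique $S$ in $U$ with at most $m$ vertices, let $\psi(S)$ be the number of ordered $m$-cliques in $U$ that begin with $S$. If $|S|<m$, put
$$U_S=\{v\in U\cap N(S):\ \psi(S,v)>u^{-3/4}\psi(S)\}.$$
The numbers $\psi(S,v)$ add up to $\psi(S)$, so $|U_S|\le u^{3/4}<u$.

Let $K$ be a clique in $U$. Start with the empty sequence $S$ and, for as long as possible, append to $S$ a vertex of $K\setminus S$ that is not in $U_S$. If $S$ reached length $m$, we would have $1=\psi(S)\le u^{-3m/4}\psi(\emptyset)<1$. So the process stops with $|S|<m$ and $K\setminus S\subset U_S$. There are at most $u^m$ sequences of length less than $m$. By induction, $U$ therefore contains at most
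$$u^m\cdot 2^{n_0}(u^{3/4})^{4m}=2^{n_0}u^{4m}$$
cliques.
\end{proof}

\begin{lemma}\label{blocks}
If $F$ has degeneracy $d$ and chromatic number $\chi$, then an $F$-free graph on $n$ vertices has $O(n^{16\chi d})$ cliques.
\end{lemma}

\begin{proof}
Let $G$ be any $F$-free graph on $u$ vertices and let $k_i$ be the number of its ordered cliques with $2di$ vertices.

\begin{claim}\label{step}
If $i\ge\chi$, then $k_i\le \chi f^{2d}(u+1)^d\,k_{i-1}$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Fix a proper coloring of $F$ with colors $1,\dots,\chi$ and an ordering of $V(F)$ in which each vertex has at most $d$ earlier neighbors. Cut an ordered clique $K$ with $2di$ vertices into consecutive blocks $Z_1,\dots,Z_i$ of length $2d$. For $a\le\chi$ put $U_a=N(K\setminus Z_a)$. Then $Z_a\subset U_a$, and for $b\ne a$ every vertex of $U_b$ is adjacent to all of $Z_a$.

Try to embed $F$ greedily in the fixed order, sending the vertices of color $a$ into $U_a$. We get stuck at some vertex, say of color $a$. The images of its earlier neighbors form a set $Q\subset\bigcup_{b\ne a}U_b$ with $|Q|\le d$ and $|N(Q)\cap U_a|<f$. Moreover $Z_a\subset N(Q)\cap U_a$.

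There are $\chi$ choices for $a$, at most $k_{i-1}$ for $K\setminus Z_a$ and at most $(u+1)^d$ for $Q$. These determine $N(Q)\cap U_a$, which leaves at most $f^{2d}$ choices for $Z_a$.
\end{proof}

We have $k_{\chi-1}\le u^{2d(\chi-1)}$. Applying Claim~\ref{step} for $i=\chi,\dots,2\chi$ gives
$$k_{2\chi}=O\big(u^{2d(\chi-1)+d(\chi+1)}\big)=O(u^{3\chi d-d}).$$
So with $m=4\chi d$, every $F$-free graph on $u$ vertices has fewer than $u^{3m/4}$ ordered $m$-cliques once $u$ is large in terms of $F$. Induced subgraphs of an $F$-free graph are $F$-free, so Lemma~\ref{local} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We begin by showing that an $F$-free graph has $O(n^\beta)$ cliques. Lemma~\ref{layers} with $L=1$ and $D=\Delta$ gives the exponent $2\Delta$, and Lemma~\ref{blocks} gives $16\chi d$.

For the third exponent let $W_0=V(F)$, and let $W_{i+1}$ be the set of vertices of degree more than $4d$ in $F[W_i]$. As $F[W_i]$ has at most $d|W_i|$ edges, we have $|W_{i+1}|\le|W_i|/2$. Let $L$ be the first index with $W_L=\emptyset$. If $L\ge 2$, then $|W_{L-2}|>4$, and hence $f\ge 2^L$. This inequality is also true if $L=1$. The sets $V_i=W_{L-i}\setminus W_{L-i+1}$ satisfy the hypothesis of Lemma~\ref{layers} with $D=4d$, and $(8d+1)L\le 9d\log_2 f$.

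Now let $\mathcal{H}$ be an $F$-free hypergraph. By Theorem~\ref{large}, the hyperedges with at least $f$ vertices contribute $O(n^2)$ to its size. By Theorem~\ref{sandwich}, for each $2\le r<f$ there are $O(n^\beta)$ hyperedges with $r$ vertices. There are at most $n$ hyperedges with one vertex. Since $\beta\ge 2$, the upper bound follows.

For the lower bound let $F'$ be a subgraph of $F$ with minimum degree $d$. Consider the random graph $G(n,p)$ with $p=\frac12 n^{-2/d}$. As $|E(F')|\ge d|V(F')|/2$, the expected number of copies of $F'$ is at most $1/2$. So the graph is $F$-free with probability at least $1/2$.

Let $r=\lceil d/2\rceil$. For $1\le j\le r$ the expected number of copies of $K_j$ has order $n^{j(d+1-j)/d}$, which tends to infinity. By Chebyshev's inequality, with probability $1-o(1)$ the number of copies of $K_r$ is at least half of its expectation. Since $r(d+1-r)/d\ge(d+2)/4$, some $F$-free graph has $\Omega(n^{(d+2)/4})$ copies of $K_r$. Their vertex sets form an $F$-free hypergraph.
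\end{proof}

\section{$F$-free hypergraphs for bipartite $F$}

In this section we prove Theorem~\ref{bipartite}. For sets $X,Y$ of vertices, not necessarily disjoint, let $e(X,Y)$ be the number of adjacent pairs $(x,y)\in X\times Y$.

\begin{lemma}\label{pair}
Let $k,f\ge 1$ and $0<p\le 1$. Let $X,Y$ be sets of vertices of a graph $G$ such that
$$e(X,Y)\ge p|X||Y|\qquad\text{and}\qquad p^{k-1}\min\{|X|,|Y|\}\ge 2^{k^2}f.$$
Let $F$ be a bipartite graph with classes $A,B$ and treedepth at most $k$, and let $W\subset V(G)$ satisfy $|V(F)|+|W|\le f$. Then $F$ has an embedding into $G-W$ that sends $A$ into $X$ and $B$ into $Y$.
\end{lemma}

\begin{proof}
We use induction on $k$. The components of $F$ can be embedded one after another, adding the used vertices to $W$, so we may assume that $F$ is connected. If $k=1$, then $F$ is a single vertex and the statement is clear. Let $k\ge2$. Then $F$ has a vertex $z$ such that $F-z$ has treedepth at most $k-1$. By symmetry we may assume that $z\in A$.

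Let $Y'$ be the set of vertices of $Y$ with at least $p|X|/2$ neighbors in $X$. Then $e(X,Y')\ge p|X||Y|/2$. It follows that at least $p|X|/4\ge f$ vertices of $X$ have at least $p|Y|/4$ neighbors in $Y'$. Choose such a vertex $x\notin W$ and put $Y''=N(x)\cap Y'$. We have $e(X,Y'')\ge \frac p2|X||Y''|$ and
$$\Big(\frac p2\Big)^{k-2}\min\{|X|,|Y''|\}\ge 2^{-k}p^{k-1}\min\{|X|,|Y|\}\ge 2^{(k-1)^2}f.$$
By induction we can embed $F-z$ outside $W\cup\{x\}$, with $A\setminus\{z\}$ in $X$ and $B$ in $Y''$. Sending $z$ to $x$ completes the embedding.
\end{proof}

\begin{lemma}\label{degrees}
Let $F$ be a bipartite graph of treedepth at most $s+1$, where $s\ge1$, and let $0\le\gamma<s$. If $G$ is an $F$-free graph on $n$ vertices, then
$$\sum_{v\in V(G)}(\deg(v)+1)^\gamma=O\big(n^{1+(1-1/s)\gamma}\big).$$
\end{lemma}

\begin{proof}
Let $d_1\ge\dots\ge d_n$ be the degrees of $G$, and suppose $d_i>0$. Take $X=V(G)$, let $Y$ consist of $i$ vertices of largest degree, and put $p=d_i/n$. Then $e(X,Y)\ge p|X||Y|$, so Lemma~\ref{pair} with $k=s+1$ gives $p^s i<2^{(s+1)^2}|V(F)|$. Therefore $d_i+1=O(n\,i^{-1/s})$ for every $i$. The lemma follows from $\sum_{i\le n}i^{-\gamma/s}=O(n^{1-\gamma/s})$.
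\end{proof}

\begin{lemma}\label{links}
Let $F$ be a bipartite graph of treedepth at most $s+1$, where $s\ge 1$. There is a bipartite graph $F^*$ of treedepth at most $s$ such that in any $F$-free graph, fewer than $|V(F)|$ vertices have a copy of $F^*$ in their neighborhood.
\end{lemma}

\begin{proof}
Put $f=|V(F)|$ and fix a rooted forest that witnesses the treedepth of $F$. Let $F'$ be obtained from $F$ by deleting the roots and adding one isolated vertex. Let $F^*$ consist of $f+1$ disjoint copies of $F'$. It is bipartite and has treedepth at most $s$.

Suppose $f$ vertices of a graph have a copy of $F^*$ in their neighborhood. Send the roots to distinct such vertices, and then take the roots in turn. At most $f$ vertices are in use at any time, so the neighborhood of the image of the current root contains an unused copy of $F'$. Embed the descendants of the root into this copy. No edge of $F$ joins different trees of the forest, so we obtain a copy of $F$.
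\end{proof}

For the construction we need two facts about vector spaces over finite fields. The first is stated in this form in \cite{SuTo}.

\begin{theorem}[Dvir, Lovett \cite{DvLo}]\label{evasive}
For all positive integers $k\le m$ there is an integer $c$ with the following property. For every finite field $\FF_q$ there is a set of at least $q^{m-k}/3$ points in $\FF_q^m$ that meets every $k$-dimensional affine subspace in at most $c$ points.
\end{theorem}

We equip $\FF_q^{2s}$ with the symplectic form $\langle x,y\rangle=\sum_{i=1}^s(x_iy_{s+i}-x_{s+i}y_i)$. For $X\subset\FF_q^{2s}$ let $G(X)$ be the graph on $X$ in which distinct vectors are adjacent when they are orthogonal. Call a sequence of vectors in $\FF_q^{2s}$ \emph{generic} if its terms are distinct and every $s$ or fewer of them are linearly independent.

\begin{lemma}\label{isotropic}
Let $r$ and $s$ be fixed and let $q\to\infty$. Then $G(\FF_q^{2s})$ has at least $(1-o(1))q^{sr+s\alpha(r,s)}$ generic ordered $r$-cliques.
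\end{lemma}

\begin{proof}
We choose the vectors one at a time. Suppose $i$ of them have been chosen and let $S$ be their span. Every vector is orthogonal to itself, so $S\subset S^\perp$. As $\dim S+\dim S^\perp=2s$, we get $\dim S\le\min\{i,s\}$, and hence
$$\dim S^\perp\ge s+\max\{s-i,0\}.$$
The next vector may be any element of $S^\perp$ that has not been chosen and is not in the span of at most $s-1$ chosen vectors. This excludes $O(q^{s-1})$ elements. So there are at least $(1-o(1))q^{s+\max\{s-i,0\}}$ choices. Multiplying over $i=0,\dots,r-1$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bipartite}]
Since $\alpha(2,s)\le\alpha(r,s)$, Theorem~\ref{sandwich} shows that it is enough to prove both statements for the number of copies of $K_r$.

We begin with the upper bound. As in \cite{AlSh}, we pass to neighborhoods. Put $\alpha(r,0)=\alpha(0,s)=0$. For $r,s\ge1$ the definition gives
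\begin{equation}\label{recursion}
\alpha(r,s)=1+\Big(1-\frac1s\Big)\alpha(r-1,s-1)\qquad\text{and}\qquad \alpha(r-1,s-1)\le \frac s2.
\end{equation}
We prove by induction on $r\ge0$ that, for all $s\ge0$ and all bipartite $F$ of treedepth at most $s+1$, an $F$-free graph $G$ on $n$ vertices has $O((n+1)^{\alpha(r,s)})$ copies of $K_r$. This is trivial for $r=0$. If $s=0$, then $F$ has no edges, so $n<|V(F)|$ and it is trivial again.

Let $r,s\ge1$ and take $F^*$ from Lemma~\ref{links}. Call a vertex of $G$ \emph{special} if its neighborhood contains $F^*$. There are $O(1)$ special vertices. By induction $G$ has $O(n^{\alpha(r-1,s)})$ copies of $K_{r-1}$, so the special vertices lie in $O(n^{\alpha(r,s)})$ copies of $K_r$.

The neighborhood of any other vertex $v$ is $F^*$-free. By induction, $v$ lies in $O((\deg(v)+1)^{\gamma})$ copies of $K_r$, where $\gamma=\alpha(r-1,s-1)$. By Lemma~\ref{degrees} and \eqref{recursion}, the sum of these terms is $O(n^{\alpha(r,s)})$. This proves the upper bound.

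\smallskip

It remains to construct an $F_{s,t}$-free graph with $\Omega(n^{\alpha(r,s)})$ copies of $K_r$. Let $c$ be given by Theorem~\ref{evasive} for $k=s$ and $m=2s$, and let $t>cr$. For large $n$, Bertrand's postulate gives a prime $q=\Theta(n^{1/s})$ with $crq^s\le n$. Let $E\subset\FF_q^{2s}$ be the set from Theorem~\ref{evasive}. Choose $z_1,\dots,z_r\in\FF_q^{2s}$ independently and uniformly at random, and put
$$X=(E+z_1)\cup\dots\cup(E+z_r).$$
Every affine subspace of dimension at most $s$ contains at most $cr$ points of $X$. The whole space is a union of $q^s$ such subspaces, so $|X|\le n$.

\begin{claim}\label{free}
The graph $G(X)$ is $F_{s,t}$-free.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Suppose $F_{s,t}$ is embedded in $G(X)$. We build a word $w$ of length $s$, letter by letter, so that the images of its non-empty prefixes are linearly independent. If $i<s$ letters have been chosen, then the images of the $i$ prefixes span a subspace with at most $cr$ points of $X$. The $t>cr$ ways of adding a letter give words with distinct images, so one of these images lies outside the subspace.

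Each of the $t$ words of length $s+1$ that extend $w$ is adjacent to all $s$ non-empty prefixes of $w$. So their images are orthogonal to $s$ linearly independent vectors. Thus an $s$-dimensional subspace contains $t>cr$ points of $X$, a contradiction.
\end{proof}

A fixed ordered $r$-clique $(x_1,\dots,x_r)$ of $G(\FF_q^{2s})$ satisfies $x_i\in E+z_i$ for all $i$ with probability $(|E|/q^{2s})^r\ge(3q^s)^{-r}$. By Lemma~\ref{isotropic}, for some choice of $z_1,\dots,z_r$ the graph $G(X)$ has
$$\Omega(q^{s\alpha(r,s)})=\Omega(n^{\alpha(r,s)})$$
copies of $K_r$. Adding isolated vertices gives the required graph on $n$ vertices.
\end{proof}

\section{$K_{s,t}$-free hypergraphs}

The proof of Claim~\ref{free} used the branching of $F_{s,t}$ only to find $s$ linearly independent vectors. To exclude a single complete bipartite graph we work in a smaller dimension, where every $s$ points of $X$ have large enough rank.

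\begin{proof}[Proof of Theorem \ref{complete}]
Let $k\ge1$ be the largest integer with $k^2+k\le s$. Then $(k+1)(k+2)>s$, so $k+1>\sqrt s-\frac12$. Put $\delta=\frac1{4r}$ and let $t>r+k^2/\delta$. Choose a prime $q=\Theta(n^{1/k})$ with $q^k\le n$. Let $X$ contain each vector of $\FF_q^{2k}$ independently with probability $q^{-k-\delta}$. Call $X$ \emph{good} if
\begin{enumerate}
\item $|X|\le q^k$,
\item every linear subspace of dimension $k-1$ contains fewer than $s$ points of $X$, and
\item every linear subspace of dimension $k$ contains fewer than $t$ points of $X$.
\end{enumerate}
If $X$ is good, then any $s$ of its points include $k$ linearly independent ones. Their common neighbors lie in a subspace of dimension $k$, so $G(X)$ is $K_{s,t}$-free.

Fix a generic ordered $r$-clique $K$ of $G(\FF_q^{2k})$ and condition on $K\subset X$. The first property fails with probability $o(1)$ by Markov's inequality.

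There are $O(q^{k^2-1})$ subspaces of dimension $k-1$, and each contains at most $k-1$ points of $K$. If such a subspace violates the second property, then it contains at least $k^2$ points of $X\setminus K$. This has probability at most $(q^{k-1}q^{-k})^{k^2}=q^{-k^2}$.

Similarly, there are $O(q^{k^2})$ subspaces of dimension $k$. Each contains at least $t-r$ points of $X\setminus K$ with probability at most $q^{-\delta(t-r)}=o(q^{-k^2})$. Therefore, conditioned on $K\subset X$, the set $X$ is good with probability $1-o(1)$.

We now sum over $K$, using Lemma~\ref{isotropic} and $\alpha(r,k)=(k+1)/2$. The expected number of cliques $K$ such that $K\subset X$ and $X$ is good is at least
$$(1-o(1))\,q^{kr+k(k+1)/2}\,q^{-r(k+\delta)}=(1-o(1))\,q^{k(k+1)/2-1/4}=\Omega\big(n^{(k+1)/2-1/4}\big).$$
The last exponent exceeds $(\sqrt s-1)/2$. So for some good $X$ the $K_{s,t}$-free graph $G(X)$ has $\Omega(n^{(\sqrt s-1)/2})$ copies of $K_r$, and Theorem~\ref{sandwich} completes the proof.
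\end{proof}

\begin{thebibliography}{99}

\bibitem{AlSh} N.~Alon and C.~Shikhelman. Many $T$ copies in $H$-free graphs. \emph{J. Combin. Theory Ser. B}, 121:146--172, 2016.

\bibitem{ChLi} W.~Chen and Q.~Lin. Ramsey numbers of degenerate graphs: a single-exponential bound. arXiv:2612.04043, 2026.

\bibitem{DrSu} N.~Dragani\'c and B.~Sudakov. Ramsey numbers of sparse graphs: the power of many cliques. arXiv:2612.02430, 2026.

\bibitem{DvLo} Z.~Dvir and S.~Lovett. Subspace evasive sets. In \emph{Proceedings of the 44th ACM Symposium on Theory of Computing}, pages 351--358, 2012.

\bibitem{GP} D.~Gerbner and C.~Palmer. Extremal results for Berge hypergraphs. \emph{SIAM J. Discrete Math.}, 31(4):2314--2327, 2017.

\bibitem{GP2} D.~Gerbner and C.~Palmer. Counting copies of a fixed subgraph in $F$-free graphs. \emph{European J. Combin.}, 82:103001, 2019.

\bibitem{JLY} O.~Janzer, S.~Longbrake, and L.~Yepremyan. On the generalized Tur\'an number of complete bipartite graphs. arXiv:2606.09801, 2026.

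\bibitem{Lee} C.~Lee. Ramsey numbers of degenerate graphs. \emph{Ann. of Math.}, 185(3):791--829, 2017.

\bibitem{MYZ} J.~Ma, X.~Yuan, and M.~Zhang. Some extremal results on complete degenerate hypergraphs. \emph{J. Combin. Theory Ser. A}, 154:598--609, 2018.

\bibitem{PTTW} C.~Palmer, M.~Tait, C.~Timmons, and A.~Z. Wagner. Tur\'an numbers for Berge-hypergraphs and related extremal problems. \emph{Discrete Math.}, 342(6):1553--1563, 2019.

\bibitem{PTY} C.~Pohoata, J.~Tidor, and H.-H.~H. Yu. $K_{2,t+1}$-free graphs with many copies of $K_{t,t}$. arXiv:2605.25905, 2026.

\bibitem{SuTo} B.~Sudakov and I.~Tomon. Evasive sets, covering by subspaces, and point-hyperplane incidences. arXiv:2207.13077, 2022.

\end{thebibliography}

\end{document}
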